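\documentclass[]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\del}{\partial}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mb}{\mathbf}
\newcommand{\core}{\mathrm{core}}
\newcommand{\area}{\mathrm{area}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short crosscuts and continuous extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fenley, Landry, and Taylor showed that when a foliation of a closed hyperbolic 3-manifold is almost transverse to a quasigeodesic pseudo-Anosov flow, the Cannon-Thurston map of the flow induces continuous extensions of all the lifted leaves. We give a simpler proof, modeled on Carath\'eodory's theorem about Riemann maps. It rests on an elementary fact about arbitrary taut foliations: a lifted leaf extends continuously to its hyperbolic boundary as soon as some parametrization of it by the open disk extends to the closed disk.
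\end{abstract}
\maketitle

\section{Introduction}

Let $\FF$ be a cooriented taut foliation of a closed hyperbolic $3$-manifold $M$, and let $\wt\FF$ be the induced foliation of $\wt M=\mathbb H^3$. A leaf $\lambda$ of $\wt\FF$ is Gromov hyperbolic in its path metric, so it has a circle at infinity $\del\lambda$, while $\wt M$ has a sphere at infinity $S^2_\infty$. The \emph{continuous extension problem} \cite[Question 10.2]{Cal03} asks whether the inclusion $i_\lambda\colon\lambda\to\wt M$ is always the restriction of a continuous map
\[
\mb i_\lambda\colon\lambda\cup\del\lambda\to\wt M\cup S^2_\infty.
\]
The answer is yes for fibrations, by Cannon and Thurston \cite{CT07}. By Fenley \cite{Fen09}, it is also yes when $\FF$ is transverse to a quasigeodesic flow $\phi$ that is \emph{almost pseudo-Anosov}, that is, a pseudo-Anosov flow or a dynamic blowup of one. Fenley, Landry, and Taylor \cite{FLT26} recently reproved Fenley's theorem and sharpened it by expressing every $\mb i_\lambda$ in terms of a single map attached to $\phi$. Here we prove their theorem with much less input from the theory of pseudo-Anosov flows.

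\subsection{Results}
The flowspace $\orb$ of $\phi$ is a plane with an ideal circle $\del\orb$, and two kinds of maps are defined on this circle. One is the Cannon-Thurston map $\mb e\colon\del\orb\to S^2_\infty$ of Frankel \cite{Fra15} and Fenley \cite{Fen16}. The others are the continuous surjections $\pi_\lambda\colon\del\orb\to\del\lambda$ of Landry, Minsky, and Taylor \cite{LMT24}, which are \emph{monotone}: their fibers are connected. The set of points near which $\pi_\lambda$ is not constant is denoted $\core(\pi_\lambda)$.

\begin{theorem}[{\cite[Theorem 1.1]{FLT26}}]\label{t.main}
Suppose that $\FF$ is transverse to a quasigeodesic almost pseudo-Anosov flow. For each leaf $\lambda$ of $\wt\FF$, the inclusion $i_\lambda$ extends to a continuous map $\mb i_\lambda\colon\lambda\cup\del\lambda\to\wt M\cup S^2_\infty$, and
\[
\mb i_\lambda\circ\pi_\lambda=\mb e\quad\text{on }\core(\pi_\lambda).
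\]
\end{theorem}

The core contains the endpoints of every fiber of $\pi_\lambda$, so this formula determines $\mb i_\lambda$ on all of $\del\lambda$. We obtain the extension from the following criterion, in which no flow appears. Let $\DD$ be the open unit disk.

\begin{theorem}\label{t.criterion}
Let $\FF$ be any cooriented taut foliation of $M$ and let $\lambda$ be a leaf of $\wt\FF$. If some homeomorphism $\DD\to\lambda$ extends to a continuous map $\sigma\colon\ol\DD\to\wt M\cup S^2_\infty$, then $i_\lambda$ extends continuously to $\lambda\cup\del\lambda$.
\end{theorem}

The homeomorphism need not have anything to do with the geometry of $\lambda$, and this is the source of the simplification. As in \cite{FLT26}, we parametrize $\lambda$ by its projection $\Omega_\lambda\subset\orb$. In that paper the parametrization is extended to the closure $\ol\Omega_\lambda$ by way of the lens compactification of $\wt M$, and is then pushed down along a quotient map $\ol\Omega_\lambda\to\lambda\cup\del\lambda$. Continuity of the quotient map is proved using the polygonal neighborhoods of \cite{Fen12} and a bound on the number of stable and unstable leaves sharing an ideal point. Pushing down relies on the classification of the gaps of $\pi_\lambda$ \cite[Theorem 1.2]{LMT24}. We need none of these, nor any lemma of \cite{FLT26}. About flows we quote only facts that enter the constructions of $\mb e$ and $\pi_\lambda$, and about foliations only the theorems of Novikov and Candel.

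The plan for Theorem~\ref{t.criterion} is borrowed from the classical proof of Carath\'eodory's continuity theorem \cite[Chapter 2]{Pom92}: find short crosscuts, then show that they cut off small sets. The relevance of that theorem to singly degenerate surface groups was noted in \cite{CT07}. Classically the crosscuts come from Wolff's length-area lemma. Ours come from the fact that no leaf fits inside a horoball. The earlier work closest in method is Calegari's proof \cite{Cal01} that almost every geodesic ray in a leaf has a limit in $S^2_\infty$, which also plays the area of a leaf against visual size in $\mathbb H^3$.

\section{The flowspace and its endpoint maps}\label{s.flow}

Identify $\wt M\cup S^2_\infty$ with the closed Poincar\'e ball, with center $o$, and write $d$ for hyperbolic distance. At distance $r$ from $o$, the Euclidean length element is at most $2e^{-r}$ times the hyperbolic one. Our statements concern only $\wt M$, so we may assume that $M$ is orientable.

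Let $\phi$ be a quasigeodesic almost pseudo-Anosov flow on $M$. The space $\orb$ of orbits of the lifted flow is a plane \cite{FM01}, and $\ol\orb=\orb\cup\del\orb$ is a closed disk \cite{Fen12}. An orbit $z\in\orb$ has forward and backward endpoints $e^\pm(z)\in S^2_\infty$. Two facts about these will be used, both in Section~\ref{s.shadow}.

\begin{itemize}
\item[(E1)] Each orbit $z$ lies within a distance independent of $z$ of the geodesic joining $e^-(z)$ to $e^+(z)$ (\cite{Cal06}; see \cite[Section 2.1]{Fra15}).
\item[(E2)] The maps $e^\pm$ extend to continuous maps $\mb e^\pm\colon\ol\orb\to S^2_\infty$ that coincide on $\del\orb$ \cite{Fra15,Fen16}. Their common restriction is, by definition, $\mb e$.
\end{itemize}

\section{Short rays in leaves}\label{s.rays}

In this section and the next, $\FF$ is any cooriented foliation of $M$ that is \emph{taut}, meaning that some closed positive transversal meets every leaf.

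By Novikov's theorem \cite{Nov65}, each leaf of $\wt\FF$ is a properly embedded plane that divides $\wt M$ into two sides and meets any transversal at most once. By Candel's theorem \cite{Can93}, the leaves of $\FF$ carry hyperbolic metrics that vary continuously over $M$. We give each leaf $\lambda$ of $\wt\FF$ the lifted metric $d_\lambda$. As $M$ is compact, this is uniformly bilipschitz to the path metric. Thus $\lambda$ is a copy of $\mathbb H^2$ with ideal circle $\del\lambda$, and there is $L\ge1$ such that $d\le L\,d_\lambda$ on every leaf.

For each $r$ there is also a constant $A(r)$ such that
\begin{equation}\label{e.area}
\area(\lambda\cap B)\le A(r)\quad\text{for every leaf $\lambda$ and every ball $B\subset\wt M$ of radius $r$.}
\end{equation}
Indeed, cover $M$ by finitely many compact foliation boxes. Boundedly many of their lifts meet $B$, and $\lambda$ meets each lift in at most one plaque.

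We begin with a basic property of limit sets of leaves, for which we claim no novelty; see \cite{Fen98} for a study of these sets.

\begin{lemma}\label{l.horoball}
No leaf of $\wt\FF$ is contained in a horoball.
\end{lemma}

\begin{proof}
Write $\mu^+$ for the closed positive side of a leaf $\mu$. This set is unbounded, and $\nu^+\subset\mu^+$ whenever a positive transversal runs from $\mu$ to $\nu$.

Suppose that $\lambda$ lies in a horoball. The complement of the horoball is connected, so one side of $\lambda$ lies in the horoball too. Reversing the coorientation if necessary, we take this side to be $\lambda^+$. A lift of the closed transversal, followed forward from $\lambda$, meets a translate of every leaf $\mu$. So each $\mu^+$ has a translate inside $\lambda^+$, and therefore accumulates at exactly one point $p(\mu)\in S^2_\infty$. Two leaves through a common foliation box have nested positive sides, so they give the same point. Since $\wt M$ is connected, $p(\mu)$ is independent of $\mu$. It is then fixed by all of $\pi_1(M)$, which is impossible.
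\end{proof}

From far away, a neighborhood of a geodesic segment looks like a horoball. Compactness therefore lets us move away from any distant segment without leaving a leaf.

\begin{lemma}\label{l.step}
There is $R>0$ with the following property. If $I\subset\wt M$ is a geodesic segment and $y$ is a point of a leaf $\lambda$ with $d(y,I)\ge R$, then some $y'\in\lambda$ satisfies
\[
d_\lambda(y,y')\le R\quad\text{and}\quad d(y',I)\ge d(y,I)+1.
\]
\end{lemma}

\begin{proof}
If not, choose a counterexample $(y_n,I_n)$ for each $R=n$. After applying deck transformations and passing to a subsequence, $y_n\to y\in\wt M$. The segments $I_n$ leave every compact set, so their Euclidean diameters tend to $0$, and we may assume that they converge to a point $p\in S^2_\infty$. Let $b$ be the Busemann function at $p$ with $b(y)=0$.

The set $\{b\le1\}$ is a horoball, so by Lemma~\ref{l.horoball} the leaf through $y$ contains a point $w$ with $b(w)>1$. Lifting a leafwise path from $y$ to $w$ to nearby leaves gives points $w_n\to w$, with $w_n$ in the leaf through $y_n$ and at bounded leafwise distance from $y_n$. If $q_n$ is the point of $I_n$ nearest to $w_n$, then
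\[
d(w_n,I_n)-d(y_n,I_n)\ \ge\ d(w_n,q_n)-d(y_n,q_n)\ \longrightarrow\ b(w)>1.
\]
So $(y_n,I_n)$ is not a counterexample when $n$ is large.
\end{proof}

A \emph{quadrant} at $x\in\lambda$ is a closed sector of angle $\pi/2$ in the hyperbolic plane $\lambda$, with vertex $x$. A \emph{ray} in $\lambda$ is a proper path $[0,\infty)\to\lambda$, not necessarily embedded. We now build a ray by moving steadily away from the segment $[o,x]$. Receding from $x$ keeps the ray in a prescribed quadrant, and receding from $o$ makes it short.

\begin{lemma}\label{l.ray}
Let $\epsilon>0$. If $x\in\lambda$ and $d(o,x)$ is sufficiently large, then every quadrant at $x$ contains a ray that starts at $x$ and has Euclidean length less than $\epsilon$.
\end{lemma}

\begin{proof}
Independently of $x$, choose first $D>LR$ and then $T>0$ so large that
\[
\sum_{k\ge0}\frac{R}{\sinh\big((D+k)/L-R\big)}<\frac\pi6
\qquad\text{and}\qquad
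\frac\pi6(\cosh T-1)>(LT+D+1)\,A(D+1).
\]
Let $Q$ be a quadrant at $x$, and let $I$ be the geodesic segment in $\wt M$ from $o$ to $x$.

Divide $Q$ into three sectors of angle $\pi/6$, and let $S$ be the part of the middle one within leafwise distance $T$ of $x$. Its area is $\frac\pi6(\cosh T-1)$. The points of $S$ within distance $D$ of $I$ are covered by at most $LT+D+1$ balls of radius $D+1$, centered on $I$ at integer distances from $x$. By \eqref{e.area} and the choice of $T$, these balls do not cover $S$. So there is $y_0\in S$ with $d(y_0,I)>D$. Repeated use of Lemma~\ref{l.step} gives $y_1,y_2,\ldots\in\lambda$ with
\[
d_\lambda(y_k,y_{k+1})\le R\quad\text{and}\quad d(y_k,I)\ge D+k.
\]
Let $\rho$ be the path joining $x,y_0,y_1,\dots$ by geodesic segments of $\lambda$, and let $\rho_k$ be its segment from $y_k$ to $y_{k+1}$.

Since $x\in I$, we have $d_\lambda(x,\rho_k)\ge(D+k)/L-R$. Hence $\rho$ is proper, and the angle that $\rho_k$ subtends at $x$ is at most the $k$th term of the series above. These angles add up to less than $\pi/6$, so $\rho$ stays in $Q$.

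Since $o\in I$, we have $d(o,\rho_k)\ge D+k-LR\ge k$, so $\rho_k$ has Euclidean length at most $2LRe^{-k}$. Thus there is $N$, independent of $x$ and $Q$, such that the part of $\rho$ after $y_N$ has Euclidean length less than $\epsilon/2$. The part before $y_N$ starts at $x$ and has length at most $L(T+NR)$ in $\wt M$. Its Euclidean length is therefore also less than $\epsilon/2$ once $d(o,x)$ is large.
\end{proof}

\section{Crosscuts and the extension criterion}\label{s.criterion}

Recall that if a map from a dense subset of a space $X$ to a metric space has a limit at every point of $X$, then these limits define a continuous map on $X$.

\begin{proof}[Proof of Theorem~\ref{t.criterion}]
Fix $\xi\in\del\lambda$ and $\epsilon>0$. We will find a neighborhood of $\xi$ whose intersection $U$ with $\lambda$ has Euclidean diameter at most $4\epsilon$. By the Cauchy criterion, $i_\lambda$ then has a limit at $\xi$, as required.

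By uniform continuity, there is $\delta\in(0,1)$ such that $|\sigma(z)-\sigma(w)|<\epsilon$ whenever $|z-w|<\delta$. Let $K$ be the compact subset $\sigma(\{|w|\le1-\delta\})$ of $\wt M$.

Take a point $x\ne\sigma(0)$ on the geodesic ray in $\lambda$ from $\sigma(0)$ to $\xi$. Divide $\lambda$ into four quadrants at $x$: a front one bisected by the direction of $\xi$, a back one bisected by the direction of $\sigma(0)$, and two side ones. Let $U$ be the interior of the front quadrant. As $x\to\xi$ we have $d(o,x)\to\infty$, because $\lambda$ is properly embedded. So for $x$ close enough to $\xi$, Lemma~\ref{l.ray} gives a ray from $x$ in each side quadrant, both so short that their union $c$ misses $K$ and lies within Euclidean distance $\epsilon$ of $x$.

Every path in $\lambda$ from $\sigma(0)$ to $U$ meets the crosscut $c$. To see this, enclose the path in a large disk of $\lambda$ centered at $x$, and prolong its ends radially outward to the boundary circle. The added segments lie in the open front and back quadrants, so they miss $c$. Stop each ray of $c$ when it first reaches the circle. We now have two paths across a disk with linked endpoints, and these must intersect.

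Let $\sigma(z)$ be any point of $U$. By the previous paragraph, the straight segment $[0,z]\subset\DD$ contains a point $w$ with $\sigma(w)\in c$. Since $c$ misses $K$, we have $|w|>1-\delta$, and hence $|z-w|<\delta$. Therefore
\[
|\sigma(z)-x|\le|\sigma(z)-\sigma(w)|+|\sigma(w)-x|<2\epsilon.\qedhere
\]
\end{proof}

\section{Shadows and the Cannon-Thurston map}\label{s.shadow}

Now let $\FF$ be transverse to the flow $\phi$ of Section~\ref{s.flow}. Then $\FF$ is cooriented by $\phi$ and is taut \cite[Section 2.2]{LMT24}. A leaf $\lambda$ of $\wt\FF$ projects homeomorphically to an open set $\Omega_\lambda\subset\orb$, its \emph{shadow}. Let $s\colon\Omega_\lambda\to\lambda$ be the inverse of this projection, and let $\ol\Omega_\lambda$ be the closure of $\Omega_\lambda$ in $\ol\orb$.

We recall how $\pi_\lambda$ is defined. A \emph{foliation ray} is a properly embedded copy of $[0,\infty)$ in $\Omega_\lambda$ that lies in a stable or unstable leaf of $\orb$.

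\begin{itemize}
\item[(S1)] The set $\ol\Omega_\lambda$ is a closed disk with interior $\Omega_\lambda$. There is a homeomorphism $h\colon\del\orb\to\del\ol\Omega_\lambda$ that fixes $\del\orb\cap\ol\Omega_\lambda$ pointwise and carries each complementary arc to a component of the frontier of $\Omega_\lambda$ in $\orb$ (\cite[Theorem 4.1]{Fen09}; \cite[Lemma 2.1 and its proof]{LMT24}).
\item[(S2)] Each foliation ray $r$ has an endpoint in $\del\ol\Omega_\lambda$, and $s(r)$ has an endpoint in $\del\lambda$. Endpoints of the second kind are dense in $\del\lambda$ \cite[Corollary 5.5, Proposition 6.3]{Fen09}. There is a continuous monotone map of circles $\omega\colon\del\ol\Omega_\lambda\to\del\lambda$ that takes the endpoint of each $r$ to that of $s(r)$ and is constant on each frontier component \cite[Section 3]{LMT24}.
\end{itemize}
By definition, $\pi_\lambda=\omega\circ h$ \cite[Construction 3.5]{LMT24}.

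For transversals that meet every orbit, the next lemma is due to Frankel \cite{Fra15} and Fenley \cite[Theorem H]{Fen16}. For leaves it is obtained in \cite[Section 5]{FLT26} from the lens compactification. We give a direct argument.

\begin{lemma}\label{l.section}
The map $s$ extends to a continuous map $\sigma\colon\ol\Omega_\lambda\to\wt M\cup S^2_\infty$ that agrees with $\mb e$ on $\del\orb\cap\ol\Omega_\lambda$.
\end{lemma}

\begin{proof}
Fix $z\in\del\ol\Omega_\lambda$, and let $C$ be the set of limits of convergent sequences $s(z_n)$ with $z_n\in\Omega_\lambda$ and $z_n\to z$. Since $\lambda$ is properly embedded, $C\subset S^2_\infty$. By (E1), $s(z_n)$ lies a bounded distance from the geodesic with endpoints $e^\pm(z_n)$, and by (E2) these endpoints converge to $\mb e^\pm(z)$. Hence
\[
C\subset\{\mb e^-(z),\mb e^+(z)\}.
\]
As $\ol\Omega_\lambda$ is a closed disk, $z$ has a nested neighborhood basis $(V_k)$ with each $V_k\cap\Omega_\lambda$ connected. So $C=\bigcap_k\ol{s(V_k\cap\Omega_\lambda)}$ is a nested intersection of nonempty compact connected sets, and is itself nonempty and connected. Thus $C$ is a single point, which is the limit of $s$ at $z$. When $z\in\del\orb$, this point is $\mb e^\pm(z)=\mb e(z)$.
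\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Identify $\ol\Omega_\lambda$ with $\ol\DD$ using (S1). Theorem~\ref{t.criterion}, applied to the map $\sigma$ of Lemma~\ref{l.section}, gives the continuous extension $\mb i_\lambda$.

To compute its boundary values, consider the closed set
\[
Z=\{z\in\del\orb:\ \mb i_\lambda(\pi_\lambda(z))=\sigma(h(z))\}.
\]
If $h(z)$ is the endpoint of a foliation ray $r$, then $z\in Z$, because both sides equal the limit of $s(r)$ in $\wt M\cup S^2_\infty$. By (S2), the compact set $\pi_\lambda(Z)$ is therefore dense in $\del\lambda$. So $Z$ meets every fiber of $\pi_\lambda$.

Let $z\in\core(\pi_\lambda)$, and let $J$ be any open arc containing $z$. Since $\pi_\lambda$ is not constant on $J$, some fiber meets $J$ and avoids both endpoints of $J$. This fiber is connected, so it lies in $J$, and hence $J$ meets $Z$. As $Z$ is closed, $z\in Z$.

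Finally, $\pi_\lambda$ is constant on each arc of $\del\orb\smallsetminus\ol\Omega_\lambda$, so $z$ lies in $\ol\Omega_\lambda$ and $h(z)=z$. We conclude that $\mb i_\lambda(\pi_\lambda(z))=\sigma(z)=\mb e(z)$.
\end{proof}

\end{document}
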